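\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\one{\mathbf 1}
\newcommand\trel{t_{\mathrm{rel}}}
\newcommand\tmix{t_{\mathrm{mix}}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\vol{vol}
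\DeclareMathOperator\conv{conv}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\supp{supp}

\begin{document}

\title{Mixing times of heat-bath random walks on fiber graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heat-bath random walks on the fibers of a fixed integer matrix are
studied for an arbitrary finite set of moves. For the uniform
distribution, we determine the spectral gap and the mixing time on every
connected component up to constant factors. The inverse gap has the
order of the squared mean distance in the compressed fiber graph, and
the mixing time has the order of this square plus the diameter. In
particular, every Markov basis mixes in a bounded number of steps from
every starting point. For the hypergeometric distribution, we
characterize the Markov bases that yield expanders.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

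\section{Introduction}

A \emph{fiber} of an integer matrix $A$ is a set
$\cF_{A,b}=\{u\in\NN^d:Au=b\}$. The \emph{heat-bath random walk}
of~\cite{DS98} explores a fiber with a finite set of moves
$\cM\subset\ker_\ZZ(A)$: it draws a move $m$ and resamples its position
$u$ among all points of the fiber in $u+\ZZ m$. The underlying graph is
the \emph{compressed fiber graph} of Stanley and Windisch~\cite{SW}.
Their main theorem \cite[Theorem~5.8]{SW} concerns the uniform
distribution on a finite set $\cF$ for which $\cM$ is \emph{augmenting},
which means that any two points are joined by a path that uses no move
twice. If $a$ edges always suffice, it bounds the spectral gap from below
by a multiple of $|\cF|/(r_1\cdots r_a)$, where $r_1\ge r_2\ge\cdots$ are
the lengths of the longest rays along the moves. This gives expanders
when $a\le\dim\cF$ and $|\cF|$ has order at least $r_1^{\dim\cF}$. Later,
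Hazelton, McVeagh, Tuffley, and van Brunt~\cite{HMTB} showed that
convergence can be arbitrarily slow in general, found classes of matrices
with rapidly mixing move sets of minimum size, and examined Poisson
models. Rapid mixing is also known for contingency tables with a fixed
number of rows~\cite{CDGJM}.

In this paper, we drop all assumptions on the moves and on the shape of
the fiber, and we prove matching upper and lower bounds. Let $D$ be the
diameter and $\bar D$ the mean distance of a connected component of a
compressed fiber graph. Theorem~\ref{t:main} states that the inverse
spectral gap and the worst-case mixing time for the uniform distribution
satisfy
\[
\trel\asymp\bar D^2\qquad\text{and}\qquad\tmix\asymp\bar D^2+D,
\]
with constants that depend neither on $b$ nor on the component. It also
gives the order of $\bar D$ in terms of the longest rays. Thus a family
of these walks is an expander exactly when $\bar D$ is bounded, and it
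has bounded mixing time exactly when $D$ is bounded. The latter holds for
all augmenting move sets and for all Markov bases
(Corollary~\ref{c:markov}), whereas a spectral gap alone gives only
$\tmix=O(\log|\cF|)$. In contrast to \cite[Theorem~5.8]{SW}, our
constants are not explicit and we do not treat arbitrary finite sets. We
do cover the lattice points of polytopes with prescribed facet normals,
and the theorem is false if the normals may vary
(Example~\ref{ex:tetra}).

Section~\ref{s:geometry} shows that every component is a discrete copy of
a polytope. In Section~\ref{s:nash}, we use this to derive a Nash
inequality. The method of Nash inequalities is taken from Diaconis and
Saloff-Coste~\cite{DSC}, who obtained bounds of order diameter squared
for walks with steps of bounded length; see also \cite{Virag,Windisch}.
We also rely on a Poincar\'e inequality for the continuous coordinate
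hit-and-run walk that goes back to \cite{NRS,KV}. The main theorem is
proved in Section~\ref{s:mixing}.

Section~\ref{s:hyper} turns to the hypergeometric distribution, which is
the one used in exact tests. Here a Markov basis can mix slowly
(Example~\ref{ex:quartic}). Theorem~\ref{t:hyper} gives a combinatorial
condition that is necessary and sufficient for a spectral gap independent
of $b$. Universal Gr\"obner bases satisfy it.

\subsection*{Conventions and Notation}
Throughout, $\NN=\{0,1,\dots\}$, $A$ is an integer matrix with $d$
columns and $\ker_\ZZ(A)\cap\NN^d=\{0\}$,
$\cM\subset\ker_\ZZ(A)\setminus\{0\}$ is finite and non-empty, and $f$ is
a positive mass function on $\cM$. We let $V$ be the real span of $\cM$,
$n:=\dim V$, and $\mu:=\max_{m\in\cM}\|m\|_\infty$. A \emph{constant} is
a positive number that depends only on $A$, $\cM$, and $f$. The letters
$c$ and $C$ denote constants that may change at each occurrence, and
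$x\asymp y$ means $cy\le x\le Cy$. The all-ones vector is $\one$, and
vectors are compared coordinatewise. \emph{Dickson's lemma} says that a
subset of $\NN^d$ has finitely many minimal elements.

\section{Heat-bath random walks}

For $\cF\subseteq\ZZ^d$, the graph $\cF(\cM)$ joins two points of $\cF$
if their difference lies in $\pm\cM$. Its \emph{compression} $\cF^c(\cM)$
joins them if their difference is an integer multiple of a move. The set
$\cM$ is a \emph{Markov basis} of $A$ if all graphs $\cF_{A,b}(\cM)$ are
connected.

\begin{defn}
A \emph{component} is the node set $\cF$ of a connected component of some
$\cF_{A,b}(\cM)$, with $|\cF|\ge2$. With $\dist$ the distance in
$\cF^c(\cM)$, its \emph{diameter} and \emph{mean distance} are
\[
D:=\max_{u,v\in\cF}\dist(u,v),\qquad
\bar D:=\frac1{|\cF|^2}\sum_{u,v\in\cF}\dist(u,v).
\]
\end{defn}

Let $\pi$ be a positive mass function on a component $\cF$. The
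\emph{ray} through $u\in\cF$ along $m$ is $(u+\ZZ m)\cap\NN^d$, and it is
contained in $\cF$. Let $\cH_m(u,\cdot)$ be $\pi$ conditioned on this
ray. The heat-bath random walk is $\cH:=\sum_mf(m)\cH_m$. Each $\cH_m$ is
an orthogonal projection in $L^2(\pi)$. Hence the spectrum of $\cH$ lies
in $[0,1]$, and its Dirichlet form is
\[
\cE(\phi):=\langle\phi,\phi-\cH\phi\rangle_\pi
=\sum_{m\in\cM}f(m)\|\phi-\cH_m\phi\|_2^2 .
\]
In particular, $\cE(\phi)\le1$ if $\phi$ changes by at most $1$ along
every edge of $\cF^c(\cM)$. Since $\cH_m\phi$ is constant on the rays
along $m$, the function $G_\phi:=\sum_m|\phi-\cH_m\phi|$ satisfies
\begin{equation}\label{e:G}
\|G_\phi\|_2^2\le C\cE(\phi),\qquad
|\phi(u)-\phi(v)|\le G_\phi(u)+G_\phi(v)\quad\text{if }\dist(u,v)=1.
\end{equation}

With $\lambda(\cH)$ the second largest eigenvalue, the \emph{relaxation
time} is
\[
\trel:=\frac1{1-\lambda(\cH)}
=\max_{\phi\text{ non-constant}}\frac{\Var_\pi(\phi)}{\cE(\phi)}\ge1.
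\]
A family of walks is an \emph{expander} if $\trel$ is bounded on it. The
\emph{mixing time} $\tmix$ is the least $t$ such that
$\|\cH^t(u,\cdot)-\pi\|_{\mathrm{TV}}\le\frac14$ for all $u$. We recall
from \cite[Sections~7.1 and~12.2]{LPW} the general bounds
\begin{equation}\label{e:lower}
\tmix\ge D/2,\qquad\tmix\ge(\trel-1)\log2 .
\end{equation}
Until Section~\ref{s:hyper}, $\cF$ is a component and $\pi$ is uniform.

\section{Geometry of components}\label{s:geometry}

A component need not contain all lattice points of its convex hull. We
show that it nevertheless looks like a polytope at large scales.

\begin{lemma}\label{l:local}
For every $R$ there is $K$, independent of $\cF$, such that all
$u,v\in\cF$ with $\|u-v\|_\infty\le R$ are joined in $\cF(\cM)$ by a path
with at most $K$ edges.
\end{lemma}
\begin{proof}
Fix $z\in\ZZ^d$ with $\|z\|_\infty\le R$. The set of $u\in\NN^d$ that are
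connected to $u+z$ in $\NN^d(\cM)$ has finitely many minimal elements.
Choose a path for each of them. Translates of these paths by vectors in
$\NN^d$ serve for all other $u$.
\end{proof}

\begin{lemma}\label{l:cone}
For every $u\in\cF$, the real cone generated by $\cF-u$ is generated by
the vectors $g\in\cF-u$ with $\|g\|_\infty\le C$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal generated by the binomials $x^{m^+}-x^{m^-}$,
$m\in\cM$. Two points $u,v$ are connected in $\NN^d(\cM)$ if and only if
$x^u-x^v\in I$ \cite{DES}. The ideal $I$ has finitely many reduced
Gr\"obner bases \cite[Chapter~1]{Sturmfels}, and by Buchberger's
algorithm they consist of binomials $x^p-x^q$. For each such binomial
and each $v\in\NN^d$, call $v+p\to v+q$ a \emph{reduction}. Reductions
do not leave a component.

By Farkas' lemma, it suffices to show the following: if $u$ does not
minimize $v\mapsto\xi\cdot v$ on $\cF$, where $\xi\in\RR^d$, then a node
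with a smaller value lies within $\ell_\infty$-distance $C$ of $u$. The
row space of $A$ contains a positive vector, so we may assume that $\xi$
is positive. Take a term order that refines $\xi$. The normal form of
$x^u$ is the least monomial with exponent in $\cF$. Computing it gives a
sequence of reductions starting at $u$, none of which increases $\xi$ and
one of which decreases it. Whether a sequence has this property depends
only on the signs of the finitely many numbers $\xi\cdot(q-p)$, and the
property is preserved under translation by $\NN^d$. Dickson's lemma,
applied to the set of starting points for each sign pattern, gives such a
sequence of length at most $C$.
\end{proof}

Let $B_V:=V\cap[-1,1]^d$ and $P:=\conv(\cF)+B_V$. This is an
$n$-dimensional polytope in a translate of $V$. For $x\in P$, let $[x]$
be a nearest point of $\cF$ in the $\ell_\infty$-norm, with ties broken
lexicographically.

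\begin{prop}\label{p:P}
There are a constant $\kappa$ and a finite set
$\cN=-\cN\subset V\setminus\{0\}$ spanning $V$, both independent of
$\cF$, such that:
\begin{enumerate}
\item $\|x-[x]\|_\infty\le\kappa$ for all $x\in P$.
\item If $X$ is uniform on $P$, then $\Pr([X]=u)\asymp\pi(u)$ for all
$u\in\cF$. Moreover, $\vol(P)\asymp|\cF|$.
\item Every facet of $P$ has a normal vector in $\cN$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $x\in\conv(\cF)$ and let $u\in\cF$ be nearest to $x$ in the Euclidean
norm $|\cdot|$. By Lemma~\ref{l:cone} and Carath\'eodory's theorem,
$x-u=\sum_j\lambda_jg_j$ with $\lambda_j\ge0$ and linearly independent
$g_j\in\cF-u$ from a fixed finite set. Thus $\sum_j\lambda_j\le C|x-u|$.
The choice of $u$ gives $2(x-u)\cdot g_j\le|g_j|^2$, and so
$|x-u|^2\le C|x-u|$. This proves (1). The set $\{x\in P:[x]=u\}$ lies
between $u+\frac13B_V$ and $u+\kappa B_V$, which proves (2). Every edge
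of $P$ is parallel to an edge of $\conv(\cF)$ or of $B_V$. By
Lemma~\ref{l:cone}, only finitely many edge directions can occur, and (3)
follows.
\end{proof}

\begin{lemma}\label{l:jump}
Let $x,y\in P$ with $y-x\in\RR m$ for some $m\in\cM$. Then $[x]$ and
$[y]$ are joined in $\cF^c(\cM)$ by a path with at most $C$ edges, each
node of which is within $\ell_\infty$-distance $C$ of $x$ or of $y$.
\end{lemma}
\begin{proof}
Assume $y=x+tm$ with $t\ge0$. If $t\le2\kappa+2$, use
Lemma~\ref{l:local}. Otherwise, let $u:=[x+(\kappa+1)m]$ and
$v:=u+\lfloor t-2\kappa-2\rfloor m$. Then $v$ is within distance $\kappa$
of $x+sm$ for some $s\in[\kappa+1,t-\kappa-1]$. Since $x,y\ge-\one$, we
get $v_i\ge0$ whenever $m_i\ne0$. The other coordinates of $v$ are those
of $u$. So $v$ lies on the ray through $u$ along $m$. Now apply
Lemma~\ref{l:local} to the pairs $([x],u)$ and $(v,[y])$.
\end{proof}

\begin{defn}
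Let $r_m$ be the largest number of nodes on a ray in $\cF$ along $m$.
Define a norm on $V$ by
\[
\|z\|_\cF:=\min\Big\{\sum_{m\in\cM}\frac{|t_m|}{r_m}:
t\in\RR^\cM,\ z=\sum_{m\in\cM}t_mm\Big\}.
\]
The \emph{fractional diameter} of $\cF$ is
$\Delta:=\max_{u,v\in\cF}\|u-v\|_\cF$.
\end{defn}

Clearly $\|u-v\|_\cF\le\dist(u,v)$, and so $\Delta\le D$. With
$r:=\max_mr_m\ge2$, we have $\|z\|_\infty\le\mu r\|z\|_\cF$. The ends of
a longest ray thus show that $\Delta\ge1/(2\mu)$.

List the moves by decreasing $r_m$ and keep those that are not in the
span of their predecessors. This gives a basis $m_1,\dots,m_n$ of $V$.
Let $\xi_1,\dots,\xi_n$ be the dual basis. If $m\in\cM$ and
$\xi_j(m)\ne0$, then $r_m\le r_{m_j}$. Therefore
$|\xi_j(z)|\le Cr_{m_j}\|z\|_\cF$, and with Proposition~\ref{p:P}(2) we
obtain
\begin{equation}\label{e:box}
|\xi_j(z)|\le C\Delta r_{m_j}\quad\text{for }z\in P-P,\qquad
|\cF|\le C\Delta^nr_{m_1}\cdots r_{m_n}.
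\end{equation}

Next, we cover $P$ by pieces that are rounder than $P$ but not much
smaller. The widths of $P$ can have many different orders of magnitude,
and the construction reduces the ratios between them.

\begin{prop}\label{p:cover}
Let $\alpha:=n|\cN|$ and $\eps\in(0,1]$. There are a box
$\Pi=\sum_j[-s_j,s_j]m_j$ with all $s_j>0$ and a finite cover of $P$ by
polytopes $Q\subseteq P$ such that:
\begin{enumerate}
\item Each point lies in at most $3^n$ pieces, and
$\vol(Q)\ge\eps^\alpha\vol(P)$ for all $Q$.
\item Each $Q$ contains a translate of $\Pi$ and satisfies
$Q-Q\subseteq C(1+\eps\Delta)\Pi$.
\end{enumerate}
For $\eps=1$, we can take $P$ as the only piece.
\end{prop}
\begin{proof}
For $\nu\in\cN$, let $\ell_\nu(x):=\nu\cdot x-\min_{y\in P}\nu\cdot y$
and $R_\nu:=\max_P\ell_\nu>0$. Within its affine hull, $P$ is given by
the inequalities $\ell_\nu\ge0$. Number $\cN$ so that
$R_1\le R_2\le\cdots$, and set
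\[
a_1:=R_1,\qquad a_{i+1}:=a_i\max\{1,\eps R_{i+1}/R_i\}.
\]
Then, for all $\nu,\nu'\in\cN$,
\begin{equation}\label{e:a}
\eps^{|\cN|}R_\nu\le a_\nu\le R_\nu,\qquad
a_\nu/a_{\nu'}\le\max\{1,\eps R_\nu/R_{\nu'}\}.
\end{equation}
For $z\in V\setminus\{0\}$, let $R(z)$ and $a(z)$ be the minima of
$R_\nu$ and $a_\nu$ over all $\nu$ with $\nu\cdot z\ne0$. They are
attained at a common $\nu$. Put
\[
S:=\{z\in V:|\nu\cdot z|\le a_\nu\text{ for all }\nu\in\cN\},\qquad
Q_x:=P\cap(x+S).
\]
Choose a maximal set of points $x\in P$ for which the sets $x+\frac12S$
have disjoint interiors. The corresponding $Q_x$ cover $P$, and a
comparison of volumes shows that each point lies in at most $3^n$ of
them. Also $Q_x\supseteq x+\eps^{|\cN|}(P-x)$. This proves (1) and shows
that $Q_x=P$ if $\eps=1$.

The hyperplanes $\nu^\perp$ cut $V$ into pointed cones. Fix a set $\cU$
with one generator for each of their extreme rays. Every $z\in V$ is a
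sum of at most $n$ terms $\lambda g$, with $\lambda>0$ and $g\in\cU$,
from a common cone. In this \emph{conformal} sum, no two numbers
$\nu\cdot g$ with the same $\nu$ have opposite signs.

We claim that $Q_x$ contains a translate of $cS$. It suffices to find,
for each $\nu$, a point $y_\nu\in P\cap(x+\frac12S)$ with
$\ell_\nu(y_\nu)\ge ca_\nu$, since the average of these points can serve
as the center. If $\ell_\nu(x)\ge R_\nu/2$, take $y_\nu=x$. Otherwise,
let $y\in P$ maximize $\ell_\nu$. A conformal sum for $y-x$ has a term
$\lambda g$ with $\lambda\,\nu\cdot g\ge R_\nu/(2n)$, and
$x+[0,\lambda]g\subseteq P$ by conformality. Thus $\lambda\ge cR_\nu$ and
$R(g)\ge cR_\nu$. By \eqref{e:a}, both $\lambda$ and $a(g)$ are at least
$ca_\nu$. Hence $y_\nu:=x+c'a_\nu g$ works for a small constant $c'$.
This proves the claim. Since $ca(m_j)m_j\in S$, it also proves the first
part of (2), with $s_j$ a small constant multiple of $a(m_j)$.

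The claim for $\eps=1$ gives $cR(g)g\in P-P$ for every $g\in\cU$.
Moreover, $(r_m/\mu)m\in P-P$ and so $r_m\le CR(m)$ for $m\in\cM$. If
$\xi_j(g)\ne0$, then \eqref{e:box} now yields $R(g)\le C\Delta R(m_j)$,
and \eqref{e:a} yields $a(g)\le C(1+\eps\Delta)a(m_j)$. Every term
$\lambda g$ of a conformal sum for $z\in S$ has $\lambda\le Ca(g)$. Thus
$|\xi_j(z)|\le C(1+\eps\Delta)s_j$ on $S$. As $Q_x-Q_x\subseteq2S$, the
proof is complete.
\end{proof}

\section{Poincar\'e and Nash inequalities}\label{s:nash}

The next lemma is a form of the spectral gap bound for coordinate
hit-and-run, which is proved with good dependence on $n$ in
\cite{NRS,KV}. We include a short proof for fixed $n$. It follows the
usual route to weighted Poincar\'e inequalities through a Hardy
inequality at the boundary; compare~\cite{BS}.

\begin{lemma}\label{l:poincare}
Let $B:=[-1,1]^n$ and let $Q\subset\RR^n$ be a convex body with
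$B\subseteq Q$ and $Q-Q\subseteq TB$. Let $\Phi,\Gamma$ be bounded
measurable functions on $Q$ with
$|\Phi(x)-\Phi(y)|\le\Gamma(x)+\Gamma(y)$ whenever $x-y$ is parallel to a
coordinate axis. Then
\[
\min_{\beta\in\RR}\int_Q(\Phi-\beta)^2\le CT^2\int_Q\Gamma^2,
\]
where $C$ depends only on $n$.
\end{lemma}
\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(Q)$, and note that $T\ge2$. Let
$\delta(x):=1-\min\{s\ge0:x\in sQ\}$. This function is $1$-Lipschitz for
the $\ell_\infty$-norm. For $x$ in the interior of $Q$, put
$B_x:=x+\frac12\delta(x)B\subseteq Q$ and $B_x':=x+\frac18\delta(x)B$.
Let $h(x)^2$ be the mean of $\Gamma^2$ on $B_x$, with $h\ge0$, and let
$\Psi(x)$ be the mean of $\Phi$ on $B_x'$. If $y\in B_x$, then
$\frac12\le\delta(y)/\delta(x)\le\frac32$. Fubini's theorem therefore
gives $\|h\|\le C\|\Gamma\|$.

Turn a uniform point of $B_x$ into an independent one by replacing one
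coordinate at a time. All intermediate points are uniform, so the
variance of $\Phi$ on $B_x$ is at most $Ch(x)^2$. For $y\in B_x'$, the
cube $B_y'$ lies in $B_x$ and fills a constant fraction of it. Hence
$\Psi(y)$ is within $Ch(x)$ of the mean of $\Phi$ on $B_x$. It follows
that
\begin{equation}\label{e:Psi}
|\Psi(x)-\Psi(y)|\le Ch(x)\qquad\text{for }y\in B_x',
\end{equation}
and that the mean of $(\Phi-\Psi)^2$ on $B_x'$ is at most $Ch(x)^2$.
Integrate the last bound over $x$. Since $y\in B_x'$ for all
$x\in y+\frac19\delta(y)B$, we get $\|\Phi-\Psi\|\le C\|h\|$. It remains
to find $\beta$ with $\|\Psi-\beta\|\le CT\|h\|$.

Let $\eta:=1/(18n)$ and $Q':=(1-\eta)Q$, and let $\beta$ be the mean of
$\Psi$ on $Q'$. Take independent uniform points $X,Y\in Q'$ and divide
the segment between them into $\lceil8T/\eta\rceil$ equal parts. Each
division point has density at most $2^n/\vol(Q')$, and \eqref{e:Psi}
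applies to consecutive ones. Minkowski's inequality gives
\[
\|\Psi-\beta\|_{L^2(Q')}\le CT\|h\|.
\]

Now let $E:=\{x:0<\delta(x)<\eta\}$ and $q:=1+1/(8T)$, and let $k$ be
minimal with $q^k\ge8$. Then $q^k\le9$ and $k\le CT$. For $x\in E$ and
$0\le j\le k$, let $J_j(x)$ be the point of the segment $[0,x]$ at which
$\delta$ equals $q^j\delta(x)$. Since $Q\subseteq TB$, we have
$J_{j+1}(x)\in B'_{J_j(x)}$. The map $J_j$ is injective, and polar
coordinates show that its Jacobian is at least
$q^j(1-9\eta)^{n-1}\ge q^j/2$. So \eqref{e:Psi} gives
\begin{align*}
\|\Psi-\beta\|_{L^2(E)}
&\le\|\Psi\circ J_k-\beta\|_{L^2(E)}+C\sum_{j<k}\|h\circ J_j\|_{L^2(E)}\\
&\le\tfrac12\|\Psi-\beta\|+CT\|h\|.
\end{align*}
Add the bounds on $Q'$ and $E$ and subtract $\frac12\|\Psi-\beta\|$.
\end{proof}

\begin{prop}\label{p:nash}
There is a constant $C_1\ge1$ such that, for all $\phi:\cF\to\RR$ and
$\eps\in(0,1]$, and with norms taken with respect to $\pi$,
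\begin{align}
\Var_\pi(\phi)&\le C_1\Delta^2\cE(\phi),\label{e:poincare}\\
\|\phi\|_2^2&\le C_1(1+\eps\Delta)^2\cE(\phi)
+C_1\eps^{-\alpha}\|\phi\|_1^2.\label{e:nash}
\end{align}
\end{prop}
\begin{proof}
For $x\in P$, let $\Phi(x):=\phi([x])$ and $\Gamma(x):=2\sum_vG_\phi(v)$.
The sum is over all $v\in\cF$ with $\|v-x\|_\infty\le C$, for the
constant $C$ of Lemma~\ref{l:jump}. That lemma and \eqref{e:G} give
$|\Phi(x)-\Phi(y)|\le\Gamma(x)+\Gamma(y)$ if $x-y$ is parallel to a move.
By Proposition~\ref{p:P} and \eqref{e:G},
$\int_P\Gamma^2\le C\vol(P)\cE(\phi)$.

Apply Lemma~\ref{l:poincare} to a piece $Q$ from
Proposition~\ref{p:cover}, in coordinates in which $\Pi$ is the cube $B$.
For $\eps=1$ and $Q=P$, this and Proposition~\ref{p:P}(2) give
\eqref{e:poincare}. In general, we get
\[
\int_Q\Phi^2\le C(1+\eps\Delta)^2\int_Q\Gamma^2
+\frac1{\eps^\alpha\vol(P)}\Big(\int_Q|\Phi|\Big)^2 .
\]
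Summing over $Q$, using the bounded overlap, and dividing by $\vol(P)$
gives \eqref{e:nash}, again by Proposition~\ref{p:P}(2).
\end{proof}

\section{Bounds on the mixing time}\label{s:mixing}

A point mass has density $|\cF|$ with respect to $\pi$, which is not
bounded in terms of $D$. The next lemma shows that a bounded number of
steps removes this problem with constant probability.

\begin{lemma}\label{l:warm}
There are constants $t_0$ and $c_0$ such that for every $u\in\cF$ there
is a mass function $\sigma$ on $\cF$ with
$\cH^{t_0}(u,\cdot)\ge c_0\sigma$ and $\sigma\le C^D\pi$.
\end{lemma}
\begin{proof}
Every $m\in\pm\cM$ has a negative entry. For $\theta\in\RR^d$, write
$\theta(m):=\min\{\theta_j:m_j<0\}$. Start with $\theta:=u+\one$. As long
as there are $m\in\pm\cM$ and $i$ with $m_i>0$ and $\theta_i<\theta(m)$,
raise $\theta_i$ to $\theta(m)$. Only entries of $u+\one$ ever occur, so
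this stops after at most $d^2$ rounds, at a vector $\theta^*$.

Suppose that $v+\one\le\beta\theta^*$ and that $v$ and $v+km$ lie in
$\NN^d$, where $k\ge0$ and $m\in\pm\cM$. Then
$k\le\beta\theta^*(m)\le\beta\theta_i^*$ whenever $m_i>0$, and so
$v+km+\one\le(1+\mu)\beta\theta^*$. By induction,
$v+\one\le(1+\mu)^D\theta^*$ for all $v\in\cF$. Applied to the first node
of a longest ray, this gives
\begin{equation}\label{e:r}
r_m\le(1+\mu)^D\theta^*(m).
\end{equation}

Call a node $v$ of a ray \emph{central} if $v+\one\ge(x+\one)/(4\mu)$ for
all nodes $x$ of that ray. On a ray $x_0,\dots,x_l$, all nodes are
central if $l\le1$. If $l\ge2$, then $x_j$ is central for
$l/4\le j\le3l/4$. So at least a quarter of the nodes are central.

Consider the event that the walk from $u$ first draws the moves used in
the rounds above, then draws $m_1,\dots,m_n$, and always lands on a
central node. Its probability is at least $c_0:=(\min(f)/4)^{d^2+n}$.
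Suppose that the current node satisfies $v+\one\ge\beta\theta$. The ray
through $v$ along $m$ then contains a node $x=v+km$ with $k\ge0$ and
$k+1\ge\beta\theta(m)/\mu$, and $x_i\ge k$ if $m_i>0$. A central node
$v'$ of this ray therefore satisfies $v'+\one\ge\beta\theta'/(4\mu^2)$,
where $\theta'$ is the vector after the round that uses $m$. Hence, on
our event, $v+\one\ge c\theta^*$ holds throughout the last $n$ steps. The
step along $m_j$ is thus taken on a ray with at least $c\theta^*(m_j)$
nodes.

Since $m_1,\dots,m_n$ are linearly independent, the last $n$ steps are
determined by their starting point and their endpoint. So the probability
that the event occurs and the walk ends at a given node is at most
\[
\prod_{j=1}^n\frac{C}{\theta^*(m_j)}
\le\frac{C\Delta^n(1+\mu)^{nD}}{|\cF|}\le\frac{C^D}{|\cF|},
\]
by \eqref{e:r}, \eqref{e:box}, and $\Delta\le D$. Let $\sigma$ be the law
of the walk at time $t_0:=d^2+n$, conditioned on the event. Any remaining
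steps preserve the bound because $\pi$ is stationary.
\end{proof}

\begin{thm}\label{t:main}
Let $A$ be an integer matrix with $\ker_\ZZ(A)\cap\NN^d=\{0\}$, let
$\cM\subset\ker_\ZZ(A)\setminus\{0\}$ be finite, and let $f$ be a
positive mass function on $\cM$. On every component $\cF$, the heat-bath
random walk for the uniform distribution satisfies
\[
\trel\asymp\Delta^2\asymp\bar D^2\qquad\text{and}\qquad
\tmix\asymp\bar D^2+D.
\]
The implied constants depend only on $A$, $\cM$, and $f$.
\end{thm}
\begin{proof}
We first show that $\trel\ge c\Delta^2$ and $\bar D\ge c\Delta$. Since
$\trel\ge1$ and $\bar D\ge\frac12$, we may assume that $\Delta$ exceeds a
large constant. By duality, there is a linear form $\xi$ on $\RR^d$ with
$|\xi(z)|\le\|z\|_\cF$ on $V$ and $\max_\cF\xi-\min_\cF\xi=\Delta$. Then
$|\xi(u)-\xi(v)|\le\dist(u,v)$, and so $\cE(\xi)\le1$. Let $X,Y$ be
independent and uniform on $P$. Shrinking $P$ by the factor $\frac14$
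towards a maximizer and towards a minimizer of $\xi$ shows that
$\xi(X)-\xi(Y)\ge\Delta/2$ with probability at least $16^{-n}$. Also
$|\xi(x)-\xi([x])|\le C$ on $P$, because all $r_m\ge1$. By
Proposition~\ref{p:P}(2), a constant fraction of the pairs $u,v\in\cF$
has $\xi(u)-\xi(v)\ge\Delta/4$. Thus $\Var_\pi(\xi)\ge c\Delta^2$ and
$\bar D\ge c\Delta$.

The bound $\trel\le C\Delta^2$ is \eqref{e:poincare}. To bound $\bar D$,
use Proposition~\ref{p:cover} with $\eps=1$ to find $y$ with
$y+\Pi\subseteq P$, where $P-P\subseteq C\Delta\Pi$. Every point $x$ of
$P':=\frac12(y+P)$ satisfies $x+\frac12\Pi\subseteq P$. We can therefore
follow the segment from $y$ to any $x\in P'$ by at most $C\Delta$
segments in $P$ that are parallel to moves. By Lemma~\ref{l:jump}, the
function $\phi:=\dist([y],\cdot)$ is at most $C\Delta$ on a constant
fraction of $\cF$. Since $\cE(\phi)\le1$, its variance is at most
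$C\Delta^2$. By Chebyshev's inequality, its mean is at most $C\Delta$,
and so $\bar D\le C\Delta$.

The lower bound on $\tmix$ now follows from \eqref{e:lower}. For the
upper bound, fix $u$ and take $\sigma$ from Lemma~\ref{l:warm}. Let
$\phi_t$ be the density of $\sigma\cH^t$ with respect to $\pi$, and let
$y_t:=\|\phi_t\|_2^2$. Then $\|\phi_t\|_1=1$ and $y_0\le C^D$. Since
$\phi_{t+1}=\cH\phi_t$ and the spectrum of $\cH$ lies in $[0,1]$, we have
$y_t-y_{t+1}\ge\cE(\phi_t)$. As long as $y_t\ge2C_1$, we use
\eqref{e:nash} with $\eps=(2C_1/y_t)^{1/\alpha}$ and find
\[
y_t-y_{t+1}\ge\frac{c\,y_t}{1+\Delta^2y_t^{-2/\alpha}}.
\]
During this phase, $y_t$ spends at most $C(1+\Delta^22^{-2j/\alpha})$
steps in $[2^j,2^{j+1})$. Summing over $0\le j\le CD$ shows that
$y_t<2C_1$ after $C(D+\Delta^2)$ steps. After $C\trel$ further steps,
$\Var_\pi(\phi_t)\le\frac14$, and hence
$\|\sigma\cH^t-\pi\|_{\mathrm{TV}}\le\frac14$.

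So there is $t\le C(D+\Delta^2)$ such that every row of $\cH^t$ dominates
$c_0$ times a mass function within distance $\frac14$ of $\pi$. Any two
rows then have distance at most $1-c_0/2$. The maximal distance between
two rows is submultiplicative in $t$ \cite[Section~4.4]{LPW}, and thus
$\tmix\le Ct$.
\end{proof}

\begin{cor}\label{c:markov}
If $\cM$ is a Markov basis of $A$, then $\trel\le C$ and $\tmix\le C$ on
all fibers of $A$. For arbitrary $\cM$, the same holds on all fibers for
which $\cM$ is augmenting.
\end{cor}
\begin{proof}
In the first case, $D\le C$ by \cite[Theorem~3.15]{SW}. In the second
case, $D\le|\cM|$.
\end{proof}

\begin{remark}\label{r:polytopes}
Fix an integer matrix $B$ with $l$ columns such that $Bx\le0$ only for
$x=0$, and fix a finite set of moves in $\ZZ^l$. Choose $A$ with real
kernel $B\RR^l$. For integral $b$, the map $x\mapsto b-Bx$ identifies the
components of $\{x\in\ZZ^l:Bx\le b\}$ with components in our sense. So
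Theorem~\ref{t:main} holds for the lattice points of these polytopes,
with constants independent of $b$.
\end{remark}

The next statement is \cite[Corollary~5.11]{SW} without its two
hypotheses on augmentation.

\begin{cor}
Let $Q\subset\RR^l$ be a rational polytope and suppose that a finite set
of moves connects $\cF_i:=(iQ)\cap\ZZ^l$ for all $i$. Then the heat-bath
random walks on the sets $\cF_i$ with $|\cF_i|\ge2$ form an expander.
\end{cor}
\begin{proof}
We use Remark~\ref{r:polytopes} and allow constants to depend on $Q$.
Differences of nodes of $\cF_i$ have length at most $Ci$ and lie in the
span of the moves parallel to $Q$. These moves have $r_m\ge ci$, because
$iQ$ contains a relative ball of radius $ci$. Hence $\Delta\le C$.
\end{proof}

\begin{example}
Either term in the mixing time can dominate. Let $\cM=\{e_1,e_2\}$. On
the strip $\{x\in\ZZ^2:0\le x_1\le k,\ 0\le x_2-x_1\le w\}$ with
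$1\le w\le k$, we have $\Delta\asymp D\asymp k/w$, and so
$\trel\asymp\tmix\asymp(k/w)^2$. Now consider, for $k\ge2$,
\[
\{x\in\{0,\dots,k\}^2:x_1\le2x_2+1,\ x_2\le2x_1+1\}.
\]
Both moves have $r_m\ge k/2$, so $\Delta\asymp1$. The quantity
$1+\max\{x_1,x_2\}$ at most doubles in one step, and along the diagonal
it can be doubled in two steps. So $D\asymp\log k$. Thus $\trel\asymp1$
and $\tmix\asymp\log k$.
\end{example}

\begin{example}\label{ex:tetra}
The matrix $B$ in Remark~\ref{r:polytopes} has to be fixed. The points
$(j,0,0)$ and $(0,j,1)$ with $0\le j\le k$ are the lattice points of a
tetrahedron. The unit vectors are augmenting, and $D=3$. A single edge
joins the two layers, and the test function $x_3$ gives $\trel\ge k+1$.
\end{example}

\section{The hypergeometric distribution}\label{s:hyper}

From now on, $\one$ lies in the row space of $A$ and $\cM$ is a Markov
basis of $A$. All nodes of a fiber then have the same coordinate sum $N$,
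the \emph{sample size}. We let $\pi$ be the \emph{hypergeometric
distribution}
\[
\pi(u)\propto e^{-W(u)},\qquad W(u):=\sum_{i=1}^d\log(u_i!).
\]
Near $u$, the function $W$ is close to a linear function with gradient
$\omega(u):=(\log(u_i+1))_{i}$. Where this gradient is large, the
constraint $u_i\ge0$ is far away. This suggests the following definition.

\begin{defn}\label{d:trap}
For $w\in\RR_{\ge0}^d$, let
$\Omega_w:=\{u\in\ZZ^d:u_i\ge0\text{ whenever }w_i=0\}$. A move $m$ is
\emph{neutral} if $w\cdot m=0$. A \emph{$w$-plateau} is a connected
component $\Lambda$ of $\Omega_w$ under the neutral moves, possibly a
single point. It is \emph{closed} if there are no $u\in\Lambda$ and
$m\in\pm\cM$ with $u+m\in\Omega_w$ and $w\cdot m<0$. A closed plateau is
a \emph{trap} if there are $x\in\Lambda$ and
$y\in\Omega_w\setminus\Lambda$ with $Ay=Ax$ and $w\cdot y\le w\cdot x$.
We call $\cM$ \emph{trap-free} if there is no trap for any $w$.
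\end{defn}

Translation by an integer vector supported in $\supp w$ preserves all of
these notions. For $u,u+z\in\NN^d$, let
$e(u,z):=W(u+z)-W(u)-\omega(u)\cdot z$. The contribution of the $i$th
coordinate to $e(u,z)$ is
\[
\sum_{j=0}^{z_i-1}\log\Big(1+\frac j{u_i+1}\Big)\ \text{ if }z_i\ge0,
\qquad
-\sum_{j=1}^{|z_i|}\log\Big(1-\frac j{u_i+1}\Big)\ \text{ if }z_i<0.
\]
Put $\|z\|_u:=\max_i|z_i|/\sqrt{u_i+1}$ and
$\rho_u(z):=\min\{\sqrt{u_i+1}:z_i\ne0\}$.

\begin{lemma}\label{l:e}
Let $s:=\|z\|_u$. Then $e(u,z)\ge0$, and $e(u,z)$ is bounded when $s$ is
bounded. If $s\ge4$, then $e(u,z)\ge\frac s4\log(1+\frac s2)$.
\end{lemma}
\begin{proof}
All summands are non-negative. The $i$th contribution is at most
$2z_i^2/(u_i+1)$ if $|z_i|\le(u_i+1)/2$. Otherwise $u_i+1<4s^2$, which
leaves finitely many cases for bounded $s$. For the last claim, choose
$i$ with $|z_i|=s\sqrt{u_i+1}$. At least $|z_i|/4$ summands have
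$j\ge|z_i|/2$. By concavity of the logarithm, each of them is at least
$\log(1+\frac s2)/\sqrt{u_i+1}$.
\end{proof}

We will route nodes of small probability towards the mode, and then join
the nodes near the mode to each other. If the $w$-plateau of $u$ is not
closed, then there is a path from $u$ in $\Omega_w$ with at most $K_0$
moves, all neutral except for the last, which decreases $w$. Here $K_0$
is a constant. This follows from Dickson's lemma in the coordinates
outside $\supp w$, since only $\supp w$ and the signs of the numbers
$w\cdot m$ matter. Let $N_0:=(2K_0\mu+1)^d+4|\cM|$.

Call $u\in\NN^d$ \emph{$K$-unstable} if there is $v\in\NN^d$ with
$W(v)\le W(u)-\log(4N_0)$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $v$ is reached from $u$ by at most $K_0$ moves from $\pm\cM$,
through points of $\NN^d$ with $W\le W(u)+K$.
\item[(b)] $v=u+\lambda m$, where $m\in\pm\cM$, $\rho_u(m)\ge2\mu$, and
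$\lambda$ is the largest power of $2$ not exceeding $\rho_u(m)$.
\end{enumerate}
Otherwise $u$ is \emph{$K$-stable}. In (b), we have
$|\lambda m_i|\le(u_i+1)/2$, and so
$\frac12\le\rho_v(m)^2/\rho_u(m)^2\le\frac32$. Given $v$ and $m$, this
leaves at most two values of $\lambda$. Hence each $v$ arises through (a)
or (b) from at most $N_0$ points $u$.

Let $\cG$ be the Graver basis of $A$. It is finite, and every
$z\in\ker_\ZZ(A)$ is a sum $\sum_{g\in\cG}\lambda_g(z)g$ with
$\lambda_g(z)\in\NN$ and without cancellation in any coordinate
\cite{Sturmfels}. Fix one such sum for each $z$. A \emph{$K$-path} from
$u$ to $v$ is a path in $\NN^d$ on which $W\le W(u)+K$ and which has at
most $K$ steps, each of the form $\lambda m$ with $m\in\pm\cM$ and
$\lambda\in\{1\}\cup\{\lambda_g(v-u):g\in\cG\}$.

\begin{lemma}\label{l:sequences}
Let $\cM$ be trap-free. For $k\in\NN$, let $u^k,v^k$ lie in a common
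fiber $\cF_k$, with $W(v^k)\le W(u^k)+O(1)$. Suppose that each $u^k$ is
$k$-stable, or that $W(u^k)\le\min_{\cF_k}W+O(1)$. Then there is $K$ such
that, for infinitely many $k$, we have $W(v^k)\ge W(u^k)-K$ and
$\|v^k-u^k\|_{u^k}\le K$, and there is a $K$-path from $u^k$ to $v^k$.
\end{lemma}
\begin{proof}
We pass to subsequences freely, and $O$-constants may depend on the
sequences. Write $\omega^k:=\omega(u^k)$ and $\rho_k:=\rho_{u^k}$.
Consider the vectors $z$ that lie in $\cM\cup\cG$ or have the form $e_i$
or $e_i-e_j$. We may assume that, for each of them, $\omega^k\cdot z$ is
bounded, tends to $+\infty$, or tends to $-\infty$. Project $\omega^k$
onto the orthogonal complement of the vectors of the first kind. This
moves $\omega^k$ by $O(1)$. For one large $k$, we thus obtain a vector
$w\ge0$ such that $w\cdot z$ is zero, positive, or negative in the three
respective cases. Let $I:=\supp w$. Then $u_i^k\to\infty$ for $i\in I$,
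and we may assume that the other coordinates of $u^k$ do not depend on
$k$. A fixed sequence of moves that keeps $u^k$ in $\Omega_w$ therefore
keeps it in $\NN^d$ for large $k$.

The $w$-plateau of $u^k$ is closed. Otherwise, Lemma~\ref{l:e} gives a
path with at most $K_0$ moves along which $W-W(u^k)$ is bounded above and
at whose end it tends to $-\infty$. This contradicts either hypothesis.
Since there is no trap, every $z\in\ker_\ZZ(A)$ with $u^k+z\in\Omega_w$
satisfies
\begin{equation}\label{e:opt}
w\cdot z\ge0,\quad\text{with equality only if $u^k+z$ is on the plateau
of $u^k$.}
\end{equation}
Similarly, every move $m$ supported in $I$ satisfies
\begin{equation}\label{e:flat}
\omega^k\cdot m=O(1/\rho_k(m)).
\end{equation}
Otherwise, the step in (b) along $m$ or $-m$ would decrease $W$ by an
unbounded amount.

We extend \eqref{e:flat} to every $g\in\cG$ supported in $I$. Let
$\tau_0:=\min\{w_i:g_i\ne0\}$ and $I':=\{i:w_i\ge\tau_0\}$. Choose
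$\tau<\tau_0$ larger than all $w_i$ with $i\notin I'$, and let
$w_i':=\max\{w_i-\tau,0\}$. For $z\in\ker_\ZZ(A)\cap\Omega_{w'}$, we have
$\one\cdot z=0$ and $u^k+z\in\Omega_w$. By \eqref{e:opt},
\[
w'\cdot z=w\cdot z+\sum_{i\notin I'}(\tau-w_i)z_i\ge0,
\]
with equality only if $z$ is supported in $I'$. So the $w'$-plateau of
$0$ is closed and consists of vectors supported in $I'$. Taking
$z=\pm g$ gives $w'\cdot g=0$. This plateau is not a trap, so it contains
$g$. Hence $g$ is a sum of elements $m\in\pm\cM$ supported in $I'$. We
fix such a sum. Its terms satisfy $\rho_k(g)=O(\rho_k(m))$, because
$w_i\le w_j$ implies $\omega_i^k\le\omega_j^k+O(1)$. Thus \eqref{e:flat}
holds for $g$.

Now let $z:=v^k-u^k$, $s:=\|z\|_{u^k}$, and
$\lambda_g:=\lambda_g(z)\le s\rho_k(g)$. If $g$ is not supported in $I$,
then $\rho_k(g)=O(1)$. If in addition $\lambda_g>0$, then
$u^k+g\in\NN^d$, and \eqref{e:opt} gives $\omega^k\cdot g\ge-O(1)$.
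Together with \eqref{e:flat}, this shows that
$\lambda_g\,\omega^k\cdot g\ge-O(s)$ for all $g\in\cG$. But
\[
e(u^k,z)+\sum_{g\in\cG}\lambda_g\,\omega^k\cdot g
=W(v^k)-W(u^k)\le O(1),
\]
so Lemma~\ref{l:e} forces $s=O(1)$. It follows that every term
$\lambda_g\,\omega^k\cdot g$ is bounded, and so is $W(v^k)-W(u^k)$.

It remains to build the path. For $g$ not supported in $I$, the
coefficient $\lambda_g$ is bounded, and we may assume that it does not
depend on $k$. If it is positive, then $w\cdot g=0$. Let $y$ be the sum
of these terms $\lambda_gg$. By \eqref{e:opt}, a fixed sequence of
neutral moves leads from $u^k$ to $u^k+y$. Then, for each $g$ supported
in $I$, we apply the moves $m$ in the sum for $g$, each multiplied by
$\lambda_g$. These steps are supported in $I$, and both
$\|\lambda_gm\|_{u^k}$ and $\lambda_g\,\omega^k\cdot m$ are bounded. So
the path stays in $\NN^d$ for large $k$, and $W\le W(u^k)+O(1)$ on it by
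Lemma~\ref{l:e}.
\end{proof}

\begin{thm}\label{t:hyper}
Let $\one$ lie in the row space of $A$, let $\cM$ be a Markov basis of
$A$, and let $f$ be a positive mass function on $\cM$. If $\cM$ is
trap-free, then the heat-bath random walk for the hypergeometric
distribution has $\trel\le C$ on all fibers of $A$. Otherwise, there is a
sequence of fibers with sample sizes $N\to\infty$ on which
$\trel\ge N^c$.
\end{thm}
\begin{proof}
Let $\cM$ be trap-free. There is a constant $K$ such that, in every fiber
$\cF$, all $K$-stable nodes lie in
\[
\cC:=\{u\in\cF:W(u)\le\min\nolimits_\cF W+K\}.
\]
Otherwise, Lemma~\ref{l:sequences} would fail for a sequence of
counterexamples $u^k$ and minimizers $v^k$ of $W$. We may enlarge $K$.
Let $u^*$ minimize $W$ on $\cF$ and let
$Z:=\{z\in\ker_\ZZ(A):\|z\|_{u^*}\le\frac12\}$. For $z\in Z$, both
$u^*\pm z$ lie in $\cF$, and
\[
W(u^*+z)-W(u^*)\le e(u^*,z)+e(u^*,-z)\le C.
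\]
We fix $K$ so large that $u^*+Z\subseteq\cC$. By the second case of
Lemma~\ref{l:sequences}, there is a constant $K'$ such that all
$u,v\in\cC$ satisfy $\|v-u\|_u\le K'$ and are joined by a $K'$-path. In
particular, $\cC-\cC$ is covered by a constant number of sets of diameter
$\frac12$ in $\|\cdot\|_{u^*}$. Hence $|\cC-\cC|\le C|Z|\le C|\cC|$.

Choose a $K'$-path for each pair in $\cC$. For a given difference $v-u$,
only a constant number of step sequences can occur. So each node lies on
at most $C|\cC|$ of the paths. All nodes on them have
$\pi\ge c\pi(u^*)$. Let $\phi:\cF\to\RR$, shifted so that
$\sum_{u\in\cC}\phi(u)=0$. Using \eqref{e:G} along the paths gives
\[
\sum_{u\in\cC}\pi(u)\phi(u)^2
\le\frac{\pi(u^*)}{|\cC|}\sum_{u,v\in\cC}(\phi(u)-\phi(v))^2
\le C\cE(\phi).
\]
Every $u\in\cF\setminus\cC$ is $K$-unstable. Choose $v(u)$ and a path as
in (a) or (b). Each node $x$ lies on at most $C$ of these paths, and
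$\pi(u)\le e^K\pi(x)$ if it lies on the path of $u$. So \eqref{e:G} and
the choice of $N_0$ give
\[
\sum_{u\notin\cC}\pi(u)\big(\phi(u)-\phi(v(u))\big)^2\le C\cE(\phi),
\qquad
\sum_{u\notin\cC}\pi(u)\phi(v(u))^2\le\tfrac14\|\phi\|_2^2.
\]
Altogether, $\|\phi\|_2\le C\cE(\phi)^{1/2}+\frac12\|\phi\|_2$, and so
$\trel\le C$.

Conversely, let $w,\Lambda,x,y$ describe a trap. Since $\cM$ is a Markov
basis, $I:=\supp w$ is not empty. Let $S$ be its complement. For large
$T$, let $u^T$ have the entries $\lfloor e^{Tw_i}\rfloor$ on $I$ and
$x_i$ on $S$. Its fiber $\cF$ has sample size $N\asymp e^{T\max_iw_i}$.
Let $E$ be the set of nodes of $\cF$ on the plateau of $u^T$. This
plateau is a translate of $\Lambda$ and is closed.

Let $Y$ have independent Poisson entries with means $e^{Tw_i}$. Since
$w\cdot u$ is constant on $E$, the law of $Y$ given $Y\in E$ is
$\pi(\cdot\mid E)$. Call $u$ \emph{typical} if
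$|u_i-e^{Tw_i}|\le T^2e^{Tw_i/2}$ for all $i$. By a Chernoff bound, $Y$
is atypical with probability $O(e^{-T^2})$, whereas
$\Pr(Y=u^T)\ge e^{-O(T)}$. So the atypical nodes have mass at most
$e^{-T}$ under $\pi(\cdot\mid E)$.

Let $u\in E$ be typical, so that $\omega(u)=Tw+O(\log T)$. Neutral moves
do not leave $E$. If $m\in\pm\cM$ has $w\cdot m>0$, then
$u-m\notin\NN^d$ because the plateau is closed, and
$\pi(u+jm)\le e^{-j\omega(u)\cdot m}\pi(u)$ for $j\ge1$ by
Lemma~\ref{l:e}. Hence the walk leaves $E$ from $u$ with probability at
most $e^{-cT}$. The indicator function of $E$ therefore has Dirichlet
form at most $e^{-cT}\pi(E)$, and
\[
\trel\ge e^{cT}\pi(\cF\setminus E).
\]

It remains to show that $\pi(\cF\setminus E)\ge T^{-O(1)}$. The
restriction $u_S$ of a typical node takes only $T^{O(1)}$ values. So
there is $\sigma\in\NN^S$, with entries $O(T^2)$, such that the typical
$u\in E$ with $u_S=\sigma$ have total mass at least $T^{-O(1)}\pi(E)$.
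The points $x_S$ and $\sigma$ are connected in $\NN^S$ by the projections
of the neutral moves. Reduce both to their common normal form, using a
reduced Gr\"obner basis of the binomial ideal of these projections for a
degree-compatible order. Each of the two reductions visits distinct
points with coordinate sum $O(T^2)$, and each of its steps can be
replaced by boundedly many projected moves. Lifting the resulting path
gives $p\in\Lambda$ with $p_S=\sigma$ and $\|p-x\|_\infty\le T^{O(1)}$.

Let $z:=y-p$, and let $u\in E$ be typical with $u_S=\sigma$. For large
$T$, the point $u+z=y+(u-p)$ lies in $\cF$. It is not in $E$, because the
plateau of $u$ is $\Lambda+(u-p)$. From $e(u+z,-z)\ge0$ and
$w\cdot z\le0$, we get
\begin{align*}
W(u+z)-W(u)&\le\omega(u+z)\cdot z\\
&=Tw\cdot z+o(1)+\sum_{i\in S}(y_i-\sigma_i)\log(y_i+1)\le O(1).
\end{align*}
Thus $\pi(\cF\setminus E)\ge T^{-O(1)}\pi(E)$. As the two masses add up
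to $1$, the claim follows.
\end{proof}

\begin{cor}
If $\pm\cM$ contains a universal Gr\"obner basis of the toric ideal of
$A$, then the hypergeometric heat-bath random walks on the fibers of $A$
form an expander.
\end{cor}
\begin{proof}
Let $x$ lie on a closed $w$-plateau, and let $y\in\Omega_w$ with $Ay=Ax$
and $w\cdot y\le w\cdot x$. After a translation, $x,y\in\NN^d$. Reduce
both to their common normal form for a term order that refines $w$. No
step increases $w$. The steps from $x$ are neutral because its plateau is
closed. Since $w\cdot y\le w\cdot x$, the steps from $y$ are neutral too.
So $y$ lies on the plateau of $x$, and $\cM$ is trap-free.
\end{proof}

\begin{example}\label{ex:quartic}
Let
\[
A=\begin{bmatrix}1&1&1&1\\0&2&3&4\end{bmatrix},\qquad
\cM=\{(1,-2,0,1),(0,1,-2,1)\}.
\]
Both moves increase $u_4$, and they can be applied until $u_2,u_3\le1$.
A fiber has only one such node, since $2u_2+3u_3$ modulo $4$ determines
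$u_2$ and $u_3$. So $\cM$ is a Markov basis, and the walk for the uniform
distribution has bounded mixing time. For $w=(3,1,0,0)$, however, $\{0\}$
is a trap, with $y=(1,-3,2,0)$. Indeed, the hypergeometric walk leaves
$u=(k^3,k,0,0)$ with probability $O(1/k)$, while
$\pi(u+y)/\pi(u)\to\frac12$. Hence $\trel\ge cN^{1/3}$ on these fibers.
\end{example}

Theorem~\ref{t:hyper} decides when the hypergeometric walks form an
expander, but we have not determined their worst-case mixing time.

\begin{question}
Let $\cM$ be trap-free. Does the hypergeometric heat-bath random walk
have mixing time $O(\log N)$ on all fibers of sample size $N\ge2$?
\end{question}

\end{document}
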